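\documentclass[leqno]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\newcommand\eps\varepsilon
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\g{\mathfrak g}
\newcommand\la{\mathfrak l}
\newcommand\qa{\mathfrak q}
\newcommand\ca{\mathfrak c}
\newcommand\fa{\mathfrak a}
\newcommand\ta{\mathfrak t}
\newcommand\z{\mathfrak z}
\newcommand\sa{\mathfrak s}
\newcommand\sla{\mathfrak{sl}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\so{\mathfrak{so}}
\newcommand\spa{\mathfrak{sp}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
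\newcommand\cH{\mathcal H}
\newcommand\Ss{\mathbf S}
\newcommand\abr[1]{\langle#1\rangle}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\tr{tr}

\title{Semisimple cyclic elements in twisted loop algebras\\ and Lauricella periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Elashvili--Jibladze--Kac classification of semisimple cyclic elements to simple Lie algebras with an arbitrary automorphism of finite order. The singular subset is always described by a product of Coxeter arrangements of types A$_1$, A$_2$, A$_3$, A$_4$ and B$_2$. We also determine, for every nilpotent element, the eigenvalues of the associated cyclic elements, which are Lauricella hypergeometric periods, and the nilpotent parts of those which correspond to closed orbits.
\end{abstract}

\section{Introduction}

Let $\g$ be a simple finite-dimensional Lie algebra over $\C$, and let $\sigma$ be an automorphism of $\g$ of finite order $r$. For $b\in\Z$ let $\g^{(b)}$ be its eigenspace with eigenvalue $\exp(2\pi ib/r)$, so that $\bigoplus_b\g^{(b)}t^b$ is the twisted loop algebra. Fix an $\sla(2)$-triple $\sa=\{e,h,f\}$ in $\g^{(0)}$, and write $\g^{(b)}_j$ for the $j$-eigenspace of $\ad h$ in $\g^{(b)}$. The largest eigenvalue $d$ of $\ad h$ on $\g^{(1)}$ is called the \emph{depth} of $e$. We assume that $d>0$ and put
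\[
U=\g^{(1)}_{-d},\qquad m=1+\frac d2,\qquad \kappa=\frac d{d+2}=1-\frac1m .
\]
The elements $e+F$ with $F\in U$ are called \emph{cyclic}. Let $Z$ be the centralizer of $\sa$ in the connected group with Lie algebra $\g^{(0)}$. The problem is to describe the $Z$-invariant set
\[
\Ss(e)=\{F\in U\mid e+F\text{ is semisimple}\}.
\]
If it is non-empty, $e$ is said to be of \emph{semisimple type}, and $U\setminus\Ss(e)$ is called the \emph{singular subset}.

For $\sigma=1$ cyclic elements were studied by Kostant \cite{Ko} and Springer \cite{Sp}. The case of a diagram automorphism and a principal $e\in\g^{(0)}$ appears in the work of Drinfeld and Sokolov \cite{DS}. Elashvili, Kac and Vinberg \cite{EKV} found all $e$ of semisimple type for $\sigma=1$. Elashvili, Jibladze and Kac then reduced the description of $\Ss(e)$ to a list of \emph{irreducible} nilpotent elements, and established the following, using a computer for the exceptional algebras.

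\begin{Theorem}[{\cite[\S3]{EJK}}]\label{old}
Let $\sigma=1$, let $e$ be irreducible of semisimple type, and let $\ell=\dim U$. Then $U$ can be identified with $\C^{\ell+1}/\C(1,\dots,1)$ so that the singular subset is the union of the hyperplanes $z_i=z_j$.
\end{Theorem}

Later De Sole, Jibladze, Kac and Valeri \cite{DJKV} showed, again for $\sigma=1$ and case by case, that the nilpotent part of $e+F$ lies in $\g_2$ if $ZF$ is closed.

Here we treat arbitrary $\sigma$ and $e$, and compute both parts of the Jordan decomposition. The answer is built from the \emph{blocks} listed in Table 1. A block is an $\ell$-dimensional space with a set of hyperplanes $A$, each carrying a positive integer $d_A$, together with exponents $\mu=(\mu_0,\dots,\mu_\ell)$. Put $\kappa_A=d_A/(d_A+2)$.
\begin{itemize}
\item A block of type A$_\ell$ is $\C^{\ell+1}/\C(1,\dots,1)$ with the hyperplanes $z_i=z_j$, and $\kappa_A=\mu_i+\mu_j$.
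\item A block of type B$_2$ is $\C^2$ with the lines $a=0$, $b=0$, $a=\pm b$, the last two having $d_A=1$. Here we put $(z_0,z_1,z_2)=(0,a^2,b^2)$.
\end{itemize}
The \emph{periods} of a block are the Lauricella integrals
\begin{equation}\label{periods}
I_k=\int_{z_{k-1}}^{z_k}\prod_{i=0}^\ell(z_i-t)^{-\mu_i}\,dt,\qquad 1\le k\le\ell .
\end{equation}

\begin{table}[ht]
\centering
\caption{The blocks, with examples ($j\ge1$; a dash means $\sigma=1$)}
\smallskip
\renewcommand\arraystretch{1.25}
\begin{tabular}{r|c|c|l|l|lll}
\#&type&$d$&$d_A$&$\mu$&$\g$&$\g^{(0)}$&$e$\\ \hline\hline
1&A$_1$&any&$d$&$\frac\kappa2,\frac\kappa2$&$\sla(d+2)$&$\gl(d+1)$&$[d+1]$\\ \hline
2$_j$&A$_2$&$2j+2$&$2,2,j$&$\frac1{j+2},\frac j{2j+4},\frac j{2j+4}$&$\so(2j+4)$&-- ($j$ even)&$[j+3,j+1]$\\
&&&&&$\sla(2j+4)$&$\spa(2j+4)$ ($j$ odd)&$[j+3,j+1]$\\
3&A$_2$&2&$1,1,1$&$\frac16,\frac16,\frac16$&$\so(8)$&G$_2$&G$_2(a_1)$\\
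4&A$_2$&10&$4,4,1$&$\frac12,\frac16,\frac16$&F$_4$&--&F$_4(a_2)$\\
5&A$_2$&18&$3,3,3$&$\frac3{10},\frac3{10},\frac3{10}$&E$_8$&--&E$_8(a_6)$\\
6&A$_2$&22&$6,6,1$&$\frac7{12},\frac16,\frac16$&E$_8$&--&E$_8(a_5)$\\ \hline
7&B$_2$&4&$1,1,1,1$&$\frac12,\frac16,\frac16$&F$_4$&$\so(9)$&$[5,3,1]$\\
8&B$_2$&10&$2,2,1,1$&$\frac7{12},\frac16,\frac16$&E$_8$&$\so(16)$&$[7,5,3,1]$\\ \hline
9&A$_3$&4&$1^{(6)}$&$\frac16,\frac16,\frac16,\frac16$&E$_6$&F$_4$&F$_4(a_3)$\\
10&A$_3$&10&$2^{(3)},1^{(3)}$&$\frac13,\frac16,\frac16,\frac16$&E$_7$&--&E$_7(a_5)$\\ \hline
11&A$_4$&10&$1^{(10)}$&$\frac16,\frac16,\frac16,\frac16,\frac16$&E$_8$&--&E$_8(a_7)$
\end{tabular}
\end{table}

For a set $\cB$ of hyperplanes put $\kappa_\cB=\sum_{A\in\cB}\kappa_A/\operatorname{codim}\bigcap\cB$. Our main result is the following.

\begin{Theorem}\label{main}
For any $\sigma$ and $e$ as above there is a subspace $\fa\subset U$, which is a (possibly empty) direct sum of blocks of depth $d$, with the product arrangement $\cA$, and there are elements $e_0$ and $e_A$ $(A\in\cA)$ of $\g^{(0)}_2$, such that the following holds.
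\begin{itemize}
\item[(a)] A $Z$-orbit in $U$ is closed iff it meets $\fa$.
\item[(b)] For $F\in\fa$ the nilpotent part of $e+F$ is $e_0+n_F$, where
\begin{equation}\label{nF}
n_F=\sum_\cB\frac1{1-\kappa_\cB}\sum_{A\in\cB}(1-\kappa_A)e_A ,
\end{equation}
and $\cB$ runs over the irreducible components of the arrangement $\{A\in\cA\mid F\in A\}$.
\item[(c)] Let $I_1,I_2,\dots$ be the periods of all the blocks. There are linearly independent commuting semisimple elements $c_k\in\g$ such that, for $F\in\fa\setminus\bigcup\cA$, the semisimple part of $e+F$ is conjugate to $\sum_kI_k(F)c_k$.
\item[(d)] If $e_0\ne0$, then $\Ss(e)$ is empty. If $e_0=0$, then $\Ss(e)=Z\cdot(\fa\setminus\bigcup\cA)$.
\end{itemize}
Every block of Table 1 occurs for some $e$ of semisimple type.
\end{Theorem}

By continuity and by (a), part (c) determines the eigenvalues of every cyclic element in every representation of $\g$. Parts (b) and (c) appear to be new even for $\sigma=1$. They identify the coordinates $z_i$ of Theorem \ref{old} as the branch points in \eqref{periods}. Rows 7 and 8 show that Theorem \ref{old} does not carry over literally to the twisted case.

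We also obtain a criterion that does not refer to $\fa$.

\begin{Theorem}\label{crit}
A cyclic element $e+F$ is semisimple iff $ZF$ is closed and no non-zero element of $\g^{(0)}_2$ commutes with both $e$ and $F$.
\end{Theorem}

The proofs use no computer. They are free of cases, except for Section \ref{sec:blocks}, which uses the known list of little Weyl groups of stable gradings and, at one point, the list of nilpotent elements of semisimple type in E$_8$. We do not tabulate all pairs $(\sigma,e)$ of semisimple type, and we do not compute the nilpotent part when $ZF$ is not closed.

The use of theta-groups and of reducing subalgebras comes from \cite{EKV}. For $\sigma=1$, part (a) corresponds to the polarity of $Z|U$, found in \cite{EJK}. The link between Lauricella periods and reflection groups goes back to Schwarz and to Deligne and Mostow \cite{DM}. Pairs of reflection groups with the same discriminant were studied by Orlik and Solomon \cite{OS}, and were explained through Dunkl connections by Couwenberg, Heckman and Looijenga \cite{CHL}, whose point of view guides Sections \ref{sec:dev} and \ref{sec:blocks}. What we add is that the passage from a semisimple element to its cyclic form is the developing map of such a connection.

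The paper is organized as follows. In Section \ref{sec:red} we prove Theorem \ref{crit} and reduce to a stable grading. In Section \ref{sec:hyp} we attach an $\sla(2)$-triple and an integer to certain hyperplanes of a Cartan subspace. In Section \ref{sec:dev} we construct $\fa$ and $\cA$, in Section \ref{sec:blocks} we identify them, and in Section \ref{sec:nil} we prove \eqref{nF}. Section \ref{sec:ex} contains the examples and settles the conjecture of \cite[\S5]{EJK} on orbits of maximal dimension.

\section{Closed orbits and reducing subalgebras}\label{sec:red}

\noindent{\bf 2A.}
We use the description of $\sigma$ by Kac coordinates \cite[Ch.~8]{K}. Suppose first that some coordinate exceeds 1. Then the simple roots of the loop algebra having degree 0 or 1 are linearly independent on a Cartan subalgebra of $\g^{(0)}$. So a central element of $\g^{(0)}$ acts on $\g^{(1)}$ as the identity, and $0\in\overline{ZF}$ for all $F$. Both theorems then hold, with $\fa=0$ and $e_0=e$.

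Assume therefore that all coordinates are 0 or 1. The positive part of the loop algebra is then generated in degree 1, so the eigenvalues of $\ad h$ on $\g^{(b)}$ have absolute value at most $|b|d$ for $b\ne0$. Put
\[
\g^j=\sum_{b\in\Z}\g^{(b)}_{2j-(d+2)b}.
\]
These are eigenspaces of an automorphism of finite order, and they form a $\Z/M\Z$-grading of a reductive subalgebra. We replace $\g$ by this subalgebra and denote the grading automorphism by $\theta$. By the bound on the eigenvalues,
\[
\la:=\g^0=\g^{(0)}_0,\qquad V:=\g^1=V_+\oplus V_-,\qquad V_+=\g_2^{(0)},\quad V_-=U .
\]
From now on we use only that $e\in V$, $f\in\g^{-1}$, and that $h$ is central in $\la$ and has eigenvalues $2$ and $-d$ on $V$. The components of $x\in V$ are denoted by $x_\pm$. Let $L$ be the connected group with Lie algebra $\la$; then $Z$ is the stabilizer of $e$ in $L$. The adjoint actions of $L$ and $\la$ are written as multiplication. A superscript $s$ denotes the centralizer of $s$.

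We use the following results of Vinberg \cite{V}. The Jordan components of an element of $V$ lie in $V$, and the Morozov--Jacobson theorem holds with homogeneous triples. Every semisimple element of $V$ is $L$-conjugate to an element of a fixed Cartan subspace $\ca$. The little Weyl group $W=N_L(\ca)/Z_L(\ca)$ is a reflection group, and $\C[V]^L\cong\C[\ca]^W$. Two elements have the same invariants iff their semisimple parts are $L$-conjugate.

Let $\abr{\cdot,\cdot}$ be the Killing form of the original algebra. A $\theta$-stable compact form gives an antilinear anti-involution $*$, such that $(x|y)=\abr{x,y^*}$ is positive definite, $(\g^j)^*=\g^{-j}$ and $h^*=h$. We may require in addition either that $e^*=f$, or that a given $\theta$-stable torus be $*$-stable. Since $h$ is central in $\la$,
\begin{equation}\label{orth}
[V_+^*,V_-]=[V_+,V_-^*]=0 .
\end{equation}
By $\sla(2)$-theory, $\bar e\in V_+$ lies in the open orbit $Le$ iff $h=[\bar e,f(\bar e)]$ for some $f(\bar e)\in V_+^*$. In this case $\ad\bar e$ is injective on $V_+^*$, the stabilizer $\z(\bar e)\subset\la$ commutes with $f(\bar e)$, and $\la=\z(\bar e)\oplus[\bar e,V_+^*]$ is an orthogonal decomposition. Put $\z=\z(e)$.

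\medskip\noindent{\bf 2B.}
For $\sigma=1$ the next statement is the result of \cite{DJKV} quoted in the Introduction.

\begin{Proposition}\label{closed}
If $ZF$ is closed, then the nilpotent part $n$ of $x=e+F$ lies in $V_+$.
\end{Proposition}
\begin{proof}
Take $e^*=f$. By \cite{KN} we may assume that $(\eta F|F)=0$ for all $\eta\in\z$. Then $|\eta F|=|\eta^*F|$ for $\eta\in\z$, and $[F,F^*]=-[e,\phi]$ for some $\phi\in V_+^*$. By \eqref{orth}, $\phi+F^*$ commutes with $x$, hence with $n$. So for all $\zeta\in\la$
\begin{equation}\label{pair}
\abr{\zeta e,\phi}=-(\zeta F|F),\qquad\abr{\zeta n_+,\phi}=-(\zeta n_-|F).
\end{equation}
From $[n,x]=0$ we get $[e,n_+]=0$ and $[n_+,F]=[e,n_-]$. Hence $\xi=\frac12[n_+,f]$ generates an $\sa$-module of dimension 3 (or is zero), and
\[
\xi e=n_+,\qquad \xi F=-\tfrac d2n_- .
\]
The Morozov--Jacobson theorem in the centralizer of $x-n$ gives $n\in\la x$. Thus $n=(\xi+\eta)x$ with $\eta\in\z$, and $\eta F=mn_-$. Since $\eta^*n_+=[\eta^*,\xi]e$, formulas \eqref{pair} give $([\eta^*,\xi]F|F)=(\eta^*n_-|F)$, that is,
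\[
-\tfrac d2m|n_-|^2-(\eta^*F|\xi^*F)=m|n_-|^2 .
\]
Therefore $m^2|n_-|^2\le m|n_-|\,|\xi^*F|$. As $|\xi F|=\frac d2|n_-|$ and $\frac d2<m$, it suffices to show that $|\xi^*F|\le|\xi F|$.

Put $a=\xi e$ and $b=\xi^*e$. The Leibniz rule gives $[a^*,a]-[b^*,b]=(4-\ad e\ad f)[\xi^*,\xi]$. The element $[\xi^*,\xi]$ is fixed by the Weyl element of $\sa$, so it has components only in $\z$ and in 5-dimensional $\sa$-modules. On the latter components $\ad e\ad f=6$. Since $a^*$ and $b^*$ commute with $F$, we obtain
\[
|[a,F]|^2-|[b,F]|^2=-2([\xi^*,\xi]F|F)=-2\bigl(|\xi F|^2-|\xi^*F|^2\bigr).
\]
For $u\in V_-$ one has $|[e,u]|^2=d|u|^2$. Hence $|[a,F]|^2=\frac4d|\xi F|^2$. Also $[f,[b,F]]=-2\xi^*F$, so the Cauchy--Schwarz inequality gives $|[b,F]|^2\ge\frac4d|\xi^*F|^2$. Thus $(2+\frac4d)(|\xi F|^2-|\xi^*F|^2)\ge0$.
\end{proof}

\begin{Proposition}\label{unique}
If $e+F$ and $e+F'$ have $L$-conjugate semisimple parts and nilpotent parts in $V_+$, then $F'\in ZF$. Consequently, $ZF$ is closed iff the nilpotent part of $e+F$ lies in $V_+$.
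\end{Proposition}
\begin{proof}
Conjugate the two elements to $s+n$ and $s+n'$, where $n,n'\in V_+^s$, and choose $*$ preserving $\g^s$. If $\phi\in(V^s_+)^*$ is orthogonal to $\la^sn$, then $[n,\phi]=0$. So $\phi$ commutes with $s_++n\in Le$, and $\phi=0$. Hence $n$, and likewise $n'$, lies in the open $L^s$-orbit in $V_+^s$. This proves the first claim. For the second, apply the first claim and Proposition \ref{closed} to a point $F'$ of the closed orbit in $\overline{ZF}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Sufficiency follows from Proposition \ref{closed}. Conversely, let $x=e+F$ be semisimple. Then $ZF$ is closed by Proposition \ref{unique}. For $*$ preserving $\g^x$ we have $(\g^x\cap V_+)^*=\g^x\cap V_+^*=0$, because $\ad x=\ad e$ on $V_+^*$.
\end{proof}

\noindent{\bf 2C.}
If $\ca=0$, Theorem \ref{main} holds with $\fa=0$ and $e_0=e$, by Proposition \ref{unique}. Let $\ca\ne0$. As $Le+V_-$ is dense in $V$, we can choose $F$ with closed orbit, and then choose $\ca$, so that $e+F=s+e_0$ is the Jordan decomposition, $s\in\ca$ and $\g^s=\g^\ca$. By Proposition \ref{closed}, $e_0\in V_+$.

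The centralizer of $\{s_+,s_-\}$ is the largest $\ad h$-stable subspace of $\g^s$. It is therefore $*$-stable for a suitable $*$, hence reductive. Include $e_0$ in a triple $\sa_0=\{e_0,h_0,f_0\}$ of this centralizer, with $h_0\in\la$ and $f_0\in V_+^*$; put $\sa_0=0$ if $e_0=0$. In the same way include $e'=s_+$ in a triple $\{e',h',f'\}$ of the centralizer $\qa_1$ of $\sa_0$. Then $h'+h_0$ is a characteristic of $e$ commuting with $h$, so it equals $h$. Thus $h'$ acts on $\qa_1$ as $h$ does.

Let $\qa$ be the derived algebra of the centralizer of $\qa_1\cap\la^\ca$ in $\qa_1$. It is graded and semisimple, and contains $e',h',f'$ and $\ca$. No non-zero element of $\qa\cap\la$ centralizes $\ca$, since such an element would be central in $\qa$.

We shall construct $\fa\subset\qa$ and prove (b) and (c) for $(\qa,e')$, with $e_0$ omitted. We shall also show that $n_F=0$ iff $F\notin\bigcup\cA$, and that every element of $\ca$ is conjugate to the semisimple part of some $e'+F$, $F\in\fa$. Since $\qa$ commutes with $\sa_0$, Theorem \ref{main} (a)--(d) for $(\g,e)$ then follows from Proposition \ref{unique}.

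\section{Singular hyperplanes in a Cartan subspace}\label{sec:hyp}

In Sections \ref{sec:hyp}--\ref{sec:nil} we replace $(\g,e)$ by $(\qa,e')$. Thus $\g$ is semisimple, $\la^\ca=0$ (the grading is \emph{stable}), and $e=x_+$ for some $x\in\ca$. Everything splits over the $\theta$-orbits of simple ideals, so we may assume that there is only one orbit. Put $\ell=\dim\ca$.

Since $\theta$ has no non-zero fixed points in $\ta=\g^\ca$, this is a Cartan subalgebra. Choose $*$ preserving it. For a hyperplane $H\subset\ca$ let $\g_H$ be the sum of the root spaces of $\ta$ whose roots vanish on $H$. Let $v_H\in\ca$ be a unit normal to $H$, and put $\alpha_H(c)=(c|v_H)$, $\pi_Hc=\alpha_H(c)v_H$. Then $\g=\ta\oplus\bigoplus_H\g_H$, and $y\in\ca$ acts on $\g_H$ as $\alpha_H(y)\ad v_H$, where $\ad v_H$ is invertible. Write
\[
h=\sum_Hh_H,\qquad h_H=h_H^*\in\la\cap\g_H .
\]
Call $H$ \emph{singular} if $h_H\ne0$. Let $\cH$ be the $W$-stable set of singular hyperplanes, and $\ca^\circ=\ca\setminus\bigcup\cH$.

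\begin{Lemma}\label{fH}
For $H\in\cH$ there is $f_H\in V_+^*\cap(\ta+\g_H)$ such that $[y,f_H]=\alpha_H(y)h_H$ for all $y\in\ca$. If $y\in\ca^\circ$, then $y_+\in Le$, $f(y_+)=\sum f_H/\alpha_H(y)$, and every $h_H$ is orthogonal to $\z(y_+)$.
\end{Lemma}
\begin{proof}
For general $y\in\ca$ we have $y_+\in Le$, and $[y,f(y_+)]=h$ by \eqref{orth}. So the image of $V_+^*$ in $\g/\ta$ contains $\sum\alpha_H(y)^{-1}(\ad v_H)^{-1}h_H$. The functions $1/\alpha_H$ are linearly independent, hence this image contains each $(\ad v_H)^{-1}h_H$. This gives $f_H$. The other claims follow from $[y_+,f_H]=\alpha_H(y)h_H$.
\end{proof}

\begin{Lemma}\label{degen}
Let $s,v\in\ca$, where $v$ lies on no singular hyperplane containing $s$. Put $h_s=\sum_{H\ni s}h_H$ and $f_s=\sum_{H\ni s}f_H/\alpha_H(v)$. Let $v=\sum v_j$ be the decomposition into eigenvectors of $h_s$, and $n=v_2$.
\begin{itemize}
\item[(a)] The element $h_s$ is central in $\la^s$, its $2$-eigenspace in $V^s$ is $V_+^s$, and $|(v_j)_-|^2=\frac{2-j}{d+2}|v_j|^2$.
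\item[(b)] The elements $n,h_s,f_s$ satisfy the relations of an $\sla(2)$-triple and commute with $s_\pm$. All $j\ne2$ that occur are non-positive integers.
\item[(c)] $s_++n\in Le$, and $f(s_++n)=f_s+f'$, where $f'$ commutes with this triple.
\end{itemize}
\end{Lemma}
\begin{proof}
Since $h_s$ is the orthogonal projection of $h$ to $\g^s$, we have $([h_s,a]|b)=([h,a]|b)$ for $a,b\in\g^s$. This gives (a), and also $[h_s,f_s]=-2f_s$. Separating the weights in $[v,f_s]=h_s$, we get $[n,f_s]=h_s$ and $[v_j,f_s]=0$ for $j\ne2$. The three elements commute with $s$ and are eigenvectors of $\ad h$, so they commute with $s_\pm$. This proves (b).

The element $\sum_{H\not\ni s}f_H/\alpha_H(s)$ has bracket $h-h_s$ with $s_+$. Its projection $f'$ to the centralizer of the triple lies in $V_+^*$ and has the same property, because $s_+$ and $h-h_s$ lie in this centralizer. Hence $[s_++n,f'+f_s]=h$.
\end{proof}

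The next statement is the main technical point. The residue argument in its proof is modelled on Atiyah's obstruction to holomorphic connections \cite{A}.

\begin{Proposition}\label{weights}
For $H\in\cH$ there is a positive integer $d_H$ such that $v_H=n_H+u_H$, where $h_Hn_H=2n_H$ and $h_Hu_H=-d_Hu_H$.
\end{Proposition}
\begin{proof}
If $\ell=1$, then $h_H=h$ and there is nothing to prove. Let $\ell\ge2$.

\emph{Step 1.} Apply Lemma \ref{degen} to a general $s\in H$ and $v=v_H$, and put $u=v-n$. Since $[v,v^*]=0$, we have $\la v\perp v$, and in particular $\sum j|v_j|^2=0$. Define a real number $d_H>0$ by $d_H|u|^2=2|n|^2$. Then
\begin{equation}\label{mean}
\sum_{j\le0}(j+d_H)|v_j|^2=0 .
\end{equation}
The vector $2n-d_Hu\in V^s$ is orthogonal to $v$ and to $H$. So it equals $\vartheta v$ for a unique $\vartheta\in\la^s$. As $\vartheta$ commutes with $h_H$, we have $\vartheta n=2n$ and $\vartheta v_j=-d_Hv_j$ for $j\le0$. The projection of $\vartheta^*v$ to the span of the $v_j$ is then $\vartheta v$, while $|\vartheta^*v|=|\vartheta v|$. Hence $\vartheta^*=\vartheta$. Moreover $\C\vartheta$ is the Lie algebra of the subgroup of $L^s$ preserving the lines $\C n$ and $\C u$, so $\vartheta$ has rational eigenvalues.

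Put $\tau=\sum_i[(c_i)_-,(c_i)_-^*]\in\la$, where $(c_i)$ is an orthonormal basis of $\ca$. It does not depend on the basis and is fixed by $N_L(\ca)$. For $y=s+\eps v$ and $\gamma=\eps^{-\vartheta/2}$ we have
\begin{equation}\label{frame}
\gamma y=s+n+\eps^{1+d_H/2}u,\qquad \gamma c_-=c_-\ \ (c\in H),\qquad\gamma v_-=\eps^{d_H/2}v_-,\qquad\gamma\tau=\tau .
\end{equation}
By Lemma \ref{degen} (a) and \eqref{mean},
\[
\Delta_H:=\abr{\vartheta-h_H,\tau}=\sum_{j\le0}\frac{(j+d_H)(j-2)}{d+2}|v_j|^2=\sum_{j\le0}\frac{(j+d_H)^2}{d+2}|v_j|^2\ge0 .
\]
We have to show that $\Delta_H=0$. Note that $\vartheta-h_H\in\z(s_++n)$, while $h_H=[s_++n,f_H]$ is orthogonal to $\z(s_++n)$.

\emph{Step 2.} For $y\in\ca^\circ$ let $t(y)$ be the orthogonal projection of $\tau$ to $\z(y_+)$. We claim that $t(y)$ is nilpotent. Let $q$ be a homogeneous invariant polynomial on $\la$ of positive degree, and let $\zeta(y)$ be the projection of the gradient $\nabla q(t(y))$ to $\z(y_+)$. Define $\Psi(y)\in\operatorname{End}\ca$ by $\Psi(y)c=\pr_\ca(\zeta(y)c_-)$. Then $\Psi$ is regular on $\ca^\circ$, $W$-equivariant and homogeneous of degree 0. Since $\zeta(y)y_-=\zeta(y)y\perp\ca$, we have
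\[
\Psi(y)y=0,\qquad \tr\Psi(y)=\abr{\zeta(y),\tau}=\deg q\cdot q(t(y)).
\]
Let $p_1,\dots,p_\ell$ be basic invariants of $L$ on $V$. The differential $dp_i(y)$ vanishes on the orthogonal complement of $\ca$. So the value of the 1-form $dp_i\circ\Psi$ on $c$ is
\[
dp_i(y)\bigl(\zeta(y)c_-\bigr)=dp_i(\gamma y)\bigl((\gamma\zeta(y))(\gamma c_-)\bigr).
\]
Here $\gamma\zeta(y)$ is obtained from $\gamma y_+$ and $\tau$ in the same way as $\zeta(y)$ from $y_+$ and $\tau$. By \eqref{frame} and Lemma \ref{degen} (c), the right hand side is bounded near a general point of $H$. Hence $dp_i\circ\Psi$ is a polynomial $W$-invariant 1-form. By Solomon's theorem \cite{So} it equals $\sum_ja_{ij}dp_j$, with invariants $a_{ij}$ of degree $\deg p_i-\deg p_j$. Evaluating on $y$ gives $\sum_ja_{ij}\deg(p_j)p_j=0$. The coefficient of the monomial $p_i$ in this relation shows that $a_{ii}=0$. Thus $\tr\Psi=0$, and the claim follows.

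\emph{Step 3.} Restrict to a general affine line $y=y_0+zy_1$, with $y_1\in\ca^\circ$. Fix a Borel subgroup $B$ of $Z^\circ$, and let $\mathfrak n$ be the Lie algebra of its unipotent radical. By Step 2 there are a finite cover $C$ of the projective $z$-line and a rational map $g:C\dashrightarrow L$ with $gy_+=e$ and $g\,t(y)\in\mathfrak n$. We compute the residues of the rational 1-form
\[
\varpi=\abr{g^{-1}dg,\,t(y)} .
\]
Near a point of $C$ put $\gamma=\eps^{-\vartheta/2}$ with $\eps=\alpha_H(y)$ if the point lies over $H\in\cH$, put $\gamma=z^{-h/2}$ if it lies over $\infty$, and $\gamma=1$ otherwise. We take $C$ ramified enough for $\gamma$ to be meromorphic. In each case $\gamma y_+$ is holomorphic with values in $Le$, and $\gamma\,t(y)$ is holomorphic. Since $B\backslash Z$ is complete, we can write $g=bk\gamma$, with $k$ holomorphic and $b$ meromorphic with values in $B$. Now $k\gamma\,t(y)\in\mathfrak n$ is orthogonal to $\operatorname{Lie}B$. So $\varpi$ differs from $\abr{\gamma^{-1}d\gamma,t(y)}$ by a holomorphic form.

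Over $\infty$ the latter form vanishes, as $h\perp\z(y_+)$. Over $H$ it is $-\frac12\abr{\vartheta,\gamma\,t(y)}\,d\eps/\eps$, and $\abr{\vartheta,\gamma\,t(y)}\to\Delta_H$ by the end of Step 1. The residue theorem gives $\sum_H\Delta_H=0$. Hence all $\Delta_H$ vanish.
\end{proof}

The map $c\mapsto c_-$ is injective on $\ca$, because $V_+$ consists of nilpotent elements. We define $\fa$ to be its image, and put $m_H=1+d_H/2$.

\begin{Corollary}\label{dunkl}
For $c\in\ca$ we have $h_Hc_-=-d_H(\pi_Hc)_-$. In particular every $h_H$ preserves $\fa$, and $\sum_{H\in\cH}d_H\pi_H=d$ on $\ca$.
\end{Corollary}

\section{The developing map}\label{sec:dev}

Consider the closed $\la$-valued 1-form $\Omega=\sum_{H\in\cH}h_H\,d\alpha_H/\alpha_H$ on $\ca^\circ$. Recall that a form of this shape satisfies $\Omega\wedge\Omega=0$ iff, for each intersection $X$ of codimension 2, the sum of the residues along the hyperplanes containing $X$ commutes with each of these residues. This holds here by Lemma \ref{degen} (a). By Lemma \ref{fH},
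\[
\Omega_y(c)=[c_+,f(y_+)],\qquad\Omega_y(c)y=\sum_H\alpha_H(c)h_Hv_H=hc .
\]
Let $g$ be the multivalued $L$-valued solution of $g^{-1}dg=-\frac12\Omega$ with $g(x)=1$. Then $d(gy_+)=0$, and $g\fa=\fa$ by Corollary \ref{dunkl}. Setting $\Phi(y)=gy_-\in\fa$, we obtain
\begin{equation}\label{dev}
gy=e+\Phi(y),\qquad d\Phi(c)=m\,gc_- .
\end{equation}
So $\Phi$ is a multivalued local isomorphism $\ca^\circ\to\fa$, homogeneous of degree $m$.

\begin{Lemma}\label{limit}
\begin{itemize}
\item[(a)] Let $s,v,n$ be as in Lemma \ref{degen}, and $y=s+\eps v$. For each branch of $g$, the function $k=g\eps^{h_s/2}$ is holomorphic in $\eps^{1/2}$ at $0$. If $k_0$ is its value there, then $\Phi(y)$ tends to $F=k_0s_-$, and $e+F=k_0s+k_0n$ is the Jordan decomposition.
\item[(b)] Let $v=v_H$, let $s$ vary near a general point of $H\in\cH$, and put $w=\eps^{m_H}$. Then $k$ and $\Phi$ are holomorphic in $(s,w)$. In these coordinates $\Phi$ is a local isomorphism, which maps $\{w=0\}$ into a hyperplane $A\subset\fa$. Along $w=0$ the triple $(e_A,h_A,f_A)=k(n_H,h_H,f_H)$ is constant. It commutes with $A$, and
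\begin{equation}\label{eA}
[h_A,e]=2e_A,\qquad[e,e_A]=0,\qquad[f,e_A]=-h_A,\qquad h_A|_\fa=-d_A\pi_A ,
\end{equation}
where $d_A=d_H$ and $\pi_A$ is a projection of rank one with kernel $A$.
\end{itemize}
\end{Lemma}
\begin{proof}
Put $\tilde y=\eps^{-h_s/2}y=s+n+\sum_{j\le0}\eps^{1-j/2}v_j$. Then $k\tilde y_+=e$. Also $k^{-1}dk$ is orthogonal to $\z(\tilde y_+)$, by the last claim of Lemma \ref{fH}. Thus $k^{-1}dk$ is the unique element of $\z(\tilde y_+)^\perp$ that takes $\tilde y_+$ to $-d\tilde y_+$. In other words, it is the pull-back under $\tilde y_+$ of a regular 1-form on $Le$. Since $s_++n\in Le$, this proves (a).

In case (b) we have $\tilde y=s+n_H+wu_H$, so $k$ is holomorphic in $(s,w)$ for the same reason. It preserves $\fa$. By \eqref{dev}, $\partial_c\Phi=m\,kc_-$ for $c\in H$, and $\partial_w\Phi=\frac m{m_H}k(v_H)_-$. So $\Phi$ is a local isomorphism. On $w=0$ we have $k^{-1}\partial_ck=-\frac12[c_+,f']$, with $f'$ as in Lemma \ref{degen} (c), and this commutes with $(n_H,h_H,f_H)$. Hence the triple is constant. Put $A=\ker h_A|_\fa$; it is the image of $H_-$ under $k$. Formulas \eqref{eA} follow from $e=k(s_++n_H)$, $f=k(f'+f_H)$ and Corollary \ref{dunkl}.
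\end{proof}

Let $\cA$ be the set of all hyperplanes $A$ obtained in this way, with equations $\alpha_A=0$. Put $\fa^\circ=\fa\setminus\bigcup\cA$.

\begin{Proposition}\label{image}
The set $\cA$ is finite, and $\Phi(\ca^\circ)=\fa^\circ=\Ss(e)\cap\fa$. Every $F\in\fa$ is a limit as in Lemma \ref{limit} (a).
\end{Proposition}
\begin{proof}
Let $\rho:\fa\to\ca/W$ be the polynomial map sending $F$ to the invariants of $e+F$. By \eqref{dev}, $\rho\circ\Phi$ is the quotient map. So $\rho$ is dominant with finite general fibres, and $\Phi$ has finitely many branches. By Lemma \ref{limit} (b) they are bounded near general points of the singular hyperplanes. Hence the symmetric functions of the branches of any coordinate of $\Phi$ are polynomials on $\ca$.

It follows that the closure $\Gamma\subset\ca\times\fa$ of the graph of $\Phi$ is an irreducible variety, finite over $\ca$. It is also finite over $\fa$, being contained in the fibre product over $\ca/W$. Both projections are therefore surjective. The part of $\Gamma$ over $\bigcup\cH$ is a hypersurface, each component of which maps onto some $H$. By Lemma \ref{limit} (b), the images of these components in $\fa$ are the hyperplanes $A\in\cA$. Thus $\cA$ is finite and $\fa^\circ\subset\Phi(\ca^\circ)\subset\Ss(e)$. If $F\in A$, then $e_A$ commutes with $e$ and $F$, so $F\notin\Ss(e)$ by Theorem \ref{crit}.

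Finally, the finite map $\Gamma\to\ca$ is open, as $\ca$ is normal. So any $(s,F)\in\Gamma$ is a limit of points lying over $s+\eps v$.
\end{proof}

Together with Lemma \ref{limit} (a), this also shows that every $s\in\ca$ is conjugate to the semisimple part of some $e+F$, $F\in\fa$.

\begin{Proposition}\label{omega}
In the coordinate $F=\Phi(y)$, the form $\omega=-2\,dg\,g^{-1}$ is
\[
\omega=\sum_{A\in\cA}(1-\kappa_A)\,h_A\,\frac{d\alpha_A}{\alpha_A}.
\]
We have $\omega\wedge\omega=0$ and $\sum_A\kappa_A\pi_A=\kappa$. The linear functions of $y\in\ca$, viewed as functions of $F$, are exactly the solutions of
\begin{equation}\label{pde}
\partial_u\partial_{u'}\lambda=-\sum_{A\in\cA}\kappa_A\frac{\alpha_A(u')}{\alpha_A(F)}\,\partial_{\pi_Au}\lambda\qquad(u,u'\in\fa)
\end{equation}
that are homogeneous of degree $1-\kappa$.
\end{Proposition}
\begin{proof}
The form $\omega$ is the conjugate of $\Omega$ by $g$. For $u=m\,gc_-$ we have $\omega(u)=[gc_+,f]$. Here $gc$ is an element of $V$ that commutes with $e+F$ and has $V_-$-component $u/m$. By Theorem \ref{crit} there is only one such element. So $\omega$ is single-valued and holomorphic on $\fa^\circ$. It is invariant under dilations.

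Near a general point of $A$ we have $\omega=-2\,dk\,k^{-1}+m_H^{-1}(kh_H)\,dw/w$, and $m_H^{-1}=1-\kappa_A$. In particular the residue of $\omega$ determines $d_A$ and $h_A$, so these depend only on $A$. The difference of the two sides of the formula for $\omega$ is thus a holomorphic 1-form on $\fa$, invariant under dilations, and so it is zero. Now
\[
(1-\kappa_A)h_A|_\fa=-2\kappa_A\pi_A,\qquad\omega_F(F)=h/m ,
\]
whence $\sum\kappa_A\pi_A=\kappa$.

If $\lambda$ is linear in $y$, then $\partial_u\lambda$ is a fixed linear function of $g^{-1}u$, by \eqref{dev}. Differentiating, and using $\partial_{u'}(g^{-1}u)=\frac12g^{-1}\omega(u')u$, we get \eqref{pde}. A solution of \eqref{pde} is determined by its 1-jet at a point, so the remaining solutions are obtained by adding constants.
\end{proof}

\section{Identification of the blocks}\label{sec:blocks}

\noindent{\bf 5A.}
Let $W_H$ be the pointwise stabilizer of $H$ in $W$, and $o_H$ its order. Put $d_H=0$ for non-singular mirrors of $W$. Taking traces in Corollary \ref{dunkl} gives
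\begin{equation}\label{trace}
m=1+\frac1{2\ell}\sum_Hd_H .
\end{equation}

\begin{Lemma}\label{div}
\begin{itemize}
\item[(a)] $o_H\in m_H\Z$ for $H\in\cH$. In particular, singular hyperplanes are mirrors of $W$.
\item[(b)] If a non-zero homogeneous polynomial $p$ on $\ca$ is invariant under all $W_H$ with $H\in\cH$, then $\deg p\in m\Z$.
\item[(c)] A $W$-orbit $\mathcal O\subset\cH$ gives rise to $|\mathcal O|\,m_H/m$ hyperplanes of $\cA$, where $H\in\mathcal O$.
\item[(d)] If $d_A$ is odd, the reflection $1-2\pi_A$ belongs to the monodromy group of $\Phi$, which is finite and preserves $\cA$ and the numbers $d_B$, $B\in\cA$.
\end{itemize}
\end{Lemma}
\begin{proof}
For an invariant $p$ on $V$, the function $p(s+\eps v_H)=p(s+n_H+wu_H)$ is a polynomial in $w=\eps^{m_H}$. For general $s\in H$ and suitable $p$ the exponent $o_H$ of $\eps$ occurs in it, since $o_H$ is the ramification index of $\ca\to\ca/W$ along $H$. This proves (a).

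The monodromy of the inverse function $y(F)$ on $\fa^\circ$ is generated by loops around the hyperplanes $A$. Such a loop fixes $s$ and multiplies $\eps$ by $\exp(2\pi i/m_H)$, so by (a) it acts by an element of $W_H$. Hence $p(y(F))$ is single-valued. It is locally bounded and homogeneous of degree $\deg p/m$, so it is a polynomial. This proves (b).

For $p=\prod_{H\in\mathcal O}\alpha_H^{o_H}$ this polynomial vanishes exactly on the hyperplanes in question, each time to order $o_H/m_H$. Comparing degrees gives (c). Finally, a loop around $H$ multiplies $g=k\eps^{-h_H/2}$ on the left by $\exp(-\pi ih_A)$, which gives (d).
\end{proof}

\noindent{\bf 5B.}
The group $W$ is the centralizer of $\theta$ in the Weyl group of $\ta$, and these groups are known (\cite{Sp}, \cite{RLYG}; the exceptional ones are collected in \cite[\S4]{X}). In the Shephard--Todd notation, for $\ell\ge2$ the group $W$ is $S_{\ell+1}$, a monomial group $G(N,p,\ell)$ with $N\ge2$, one of $G_{28}$, $G_{31}$, $G_{35}$, $G_{36}$, $G_{37}$, or one of the groups in Table 2. For their mirrors and degrees see \cite{LT}. By Lemma \ref{div} (a), a singular mirror with $o_H=2,3,4,5$ has $d_H$ in $\{2\}$, $\{1,4\}$, $\{2,6\}$, $\{3,8\}$ respectively.

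If $\cH$ consists of $\ell$ mutually orthogonal hyperplanes, in particular if $\ell=1$, then $d_H=d$ for all of them. In suitable coordinates $\Phi=(y_1^m,\dots,y_\ell^m)$, and $\fa$ is a sum of blocks of type A$_1$. We exclude this case from now on.

For $S_{\ell+1}$, $G_{28}$, $G_{31}$, $G_{35}$, $G_{36}$, $G_{37}$, formula \eqref{trace} gives $m=1+|\cH|/\ell$. This exceeds the smallest degree, which is 2, or 8 for $G_{31}$ with its single orbit of 60 mirrors. So these groups are ruled out by Lemma \ref{div} (b). For $G(N,p,\ell)$ with $\ell\ge3$, all non-coordinate mirrors would be singular. Then $m\ge1+N(\ell-1)/2>N$, which is impossible since $N$ is a degree.

For $G(N,p,2)$ the singular non-coordinate mirrors are given by $y_1^q=\pm y_2^q$, for one choice of sign, where $q=N$, or $p$ is even and $q=N/2$. The polynomial $y_1^q\pm y_2^q$ is invariant under all singular reflections, so $q\in m\Z$. If the coordinate mirrors have $d_H=j\ge0$, then $m=1+(q+j)/2>q/2$. Hence $m=q=j+2$. The case $j=0$ has been excluded. By Lemma \ref{div} (c), $\cA$ consists of three lines with $d_A=2,2,j$.

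For the remaining groups, Table 2 lists all non-zero choices of the $d_H$ for which the number $m$ from \eqref{trace} divides all degrees. Its last column comes from Lemma \ref{div} (c).

\begin{table}[ht]
\centering
\caption{Admissible weights ($a_b$ denotes an orbit of $a$ mirrors with $o_H=b$)}
\smallskip
\begin{tabular}{l|l|l|l|r|l}
$W$&mirrors&degrees&$d_H$&$m$&$d_A$\\ \hline\hline
$G_4$&$4_3$&4, 6&1&2&$1,1,1$\\ \hline
$G_5$&$4_3$, $4_3$&6, 12&1, 0&2&$1,1,1$\\
&&&1, 1&3&$1,1,1,1$\\
&&&1, 4&6&$4,4,1$\\ \hline
$G_8$&$6_4$&8, 12&2&4&$2,2,2$\\
$G_9$&$6_4$, $12_2$&8, 24&2, 0&4&$2,2,2$\\ \hline
$G_{10}$&$6_4$, $8_3$&12, 24&0, 1&3&$1,1,1,1$\\
&&&2, 0&4&$2,2,2$\\
&&&2, 1&6&$2,2,1,1$\\
&&&6, 1&12&$6,6,1$\\
&&&2, 4&12&$4,4,2$\\ \hline
$G_{16}$&$12_5$&20, 30&3&10&$3,3,3$\\
$G_{25}$&$12_3$&6, 9, 12&1&3&$1^{(6)}$\\ \hline
$G_{26}$&$12_3$, $9_2$&6, 12, 18&1, 0&3&$1^{(6)}$\\
&&&1, 2&6&$2^{(3)},1^{(3)}$\\ \hline
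$G_{32}$&$40_3$&12, 18, 24, 30&1&6&$1^{(10)}$
\end{tabular}
\end{table}

The weights $4,4,2$ do not occur. Indeed, after passing to one simple ideal and a power of $\theta$, the group $G_{10}$ arises only for $\g=\mathrm E_8$ and $M=12$. This algebra is generated by $\la$ and $V$. If $m=12$, it follows that $\g^j$ is the sum of the eigenspaces of $\ad h$ with eigenvalues $\equiv2j\bmod24$. So $e$ is even and, in the sense of $\sigma=1$, has depth 22, rank 2 and semisimple type. By the tables of \cite{EJK} it is E$_8(a_5)$, and $\dim U=2$.

This is Dynkin's class D$_8(a_1)$ \cite{Dy}. Thus $e=e_1+e_2$ is principal in $\so(13)\oplus\so(3)\subset\so(16)$. Let $F$ be the lowest root vector of $\so(13)$. By \cite{Ko}, $e+F$ has nilpotent part $e_2$. So $F$ spans a line $A\in\cA$ with $e_A=e_2$. We have $U\cap\so(16)=\C F$, and $h_A\in\so(3)$ has eigenvalues $\pm1$ on the half-spin module. Hence $d_A=1$.

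\medskip\noindent{\bf5C.}
We now determine $\cA$ and the projections $\pi_A$. Since $\omega\wedge\omega=0$, for each intersection $X$ of codimension 2 the operator $\sum_{A\supset X}\kappa_A\pi_A$ commutes with each of its terms. So every $\alpha_A$ with $A\supset X$ is an eigenvector of its transpose. This has two consequences.
\begin{itemize}
\item[(i)] If $X$ lies on exactly two hyperplanes $A,B$, then $\pi_A\pi_B=0$.
\item[(ii)] If $X$ lies on exactly three, the operator acts on $\fa/X$ as the scalar $\frac12\sum_{A\supset X}\kappa_A$. This equation determines the three projections on $\fa/X$.
\end{itemize}

Let $\ell=2$. Three lines form an arrangement of type A$_2$. If there are four lines, take one of them, $A$, with $d_A=1$. The reflection $1-2\pi_A$ must fix one of the other three and interchange the remaining two. So the lines form a harmonic quadruple, that is, an arrangement of type B$_2$, and the interchanged lines have equal weights. We may take the two fixed lines, both of weight 1, to be $a=\pm b$. Their projections are then orthogonal for $a^2+b^2$, and by $\sum\kappa_A\pi_A=\kappa$ so are the other two.

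Let $\ell\ge3$. The arrangement $\cA$ is irreducible. Otherwise, by (i), $\omega$ would preserve a proper decomposition of $\fa$. Then so would $\Omega$, contrary to the irreducibility of $\cH$.

If all $d_A=1$, Lemma \ref{div} (d) shows that $\cA$ is the set of mirrors of an irreducible finite group generated by reflections of order 2. It has 6 mirrors in rank 3, or 10 in rank 4, so it is $S_{\ell+1}$.

In the remaining case, the three reflections with $d_A=1$ generate $(\Z/2\Z)^3$ or $S_3$, and this group permutes the three planes with $d_A=2$. For $(\Z/2\Z)^3$ this is impossible, since its orbits on planes other than its mirrors have even length. So the group is $S_3$, permuting the coordinates $z_1,z_2,z_3$. Its only orbits of length 1 and 2 on planes would together make $\cA$ reducible. Hence the three planes form one orbit, and have the form $z_i+\beta(z_1+z_2+z_3)=0$. Here $\beta\ne-\frac13$, because $\bigcap\cA=0$. After rescaling the fixed line they become $z_i=0$, and $\cA$ is of type A$_3$, with $z_0=0$.

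Thus in every case $\fa$, with $\cA$ and the $d_A$, is a block of Table 1. In type A$_\ell$, conditions (i) and (ii) determine all $\alpha_B\circ\pi_A$. With $\epsilon_i$ the coordinate vectors, they are satisfied by
\begin{equation}\label{proj}
\kappa_A\pi_Au=(u_i-u_j)(\mu_j\epsilon_i-\mu_i\epsilon_j),\qquad A=\{z_i=z_j\},
\end{equation}
so this formula holds.

\begin{proof}[Proof of Theorem \ref{main} (c)]
The periods \eqref{periods} are linearly independent, translation invariant and homogeneous in $z$ of degree $1-\sum\mu_i$. They satisfy
\begin{equation}\label{epd}
(z_i-z_j)\,\partial_i\partial_j\lambda=\mu_j\partial_i\lambda-\mu_i\partial_j\lambda\qquad(i\ne j);
\end{equation}
see \cite[\S\S1.1--1.2]{L}. In type A$_\ell$ we have $\sum\mu_i=\kappa$. By \eqref{proj}, equations \eqref{epd} are the equations \eqref{pde} for $u=\epsilon_j$, $u'=\epsilon_i$. The others follow by translation invariance.

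In type B$_2$ the periods have degree $2(1-\sum\mu_i)=1-\kappa$ in $(a,b)$. Equation \eqref{epd} for $i=1$, $j=2$ becomes $3(a^2-b^2)\partial_a\partial_b\lambda=b\,\partial_a\lambda-a\,\partial_b\lambda$. This is the mixed equation in \eqref{pde}, and the other two follow from it by Euler's identity.

By Proposition \ref{omega}, the periods are therefore linear coordinates of $y\in\ca$. It remains to take the dual basis $(c_k)$ of $\ca$ and to use \eqref{dev}.
\end{proof}

\section{The nilpotent part}\label{sec:nil}

Fix $F_0\in\fa$. Let $\cA_0$ be the set of $A\in\cA$ containing $F_0$, and $\cB$ an irreducible component of $\cA_0$. In type A$_\ell$ it corresponds to a maximal set $S$ of equal coordinates, and $\kappa_\cB=\sum_{i\in S}\mu_i$. In type B$_2$ it is one line or all four. In all cases $0<\kappa_\cB\le\kappa<1$. Using \eqref{proj} in type A$_\ell$, one sees that $P_\cB=\kappa_\cB^{-1}\sum_{B\in\cB}\kappa_B\pi_B$ satisfies
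\begin{equation}\label{PB}
\alpha_A\circ P_\cB=\alpha_A\ \ (A\in\cB),\qquad\alpha_A\circ P_\cB=0\ \ (A\in\cA_0\setminus\cB).
\end{equation}

\begin{Lemma}\label{unit}
The element $T_\cB=\sum_{B\in\cB}(1-\kappa_B)h_B$ multiplies $e_A$ by $2(1-\kappa_\cB)$ if $A\in\cB$, and by $0$ if $A\in\cA_0\setminus\cB$.
\end{Lemma}
\begin{proof}
For $c\in\ca$ and $u=m\,gc_-$ we have
\[
gc_+=\tfrac12\omega(u)e=\sum_B(1-\kappa_B)\frac{\alpha_B(u)}{\alpha_B(F)}e_B .
\]
Differentiate in a direction $u'\in\fa$, with $c$ fixed, using $\partial_{u'}g=-\frac12\omega(u')g$. This gives the identity
\[
\sum_B\frac{1-\kappa_B}{\alpha_B(F)}\left(\alpha_B(u)\,\omega(u')e_B-\alpha_B(\omega(u')u)\,e_B-2\,\frac{\alpha_B(u)\alpha_B(u')}{\alpha_B(F)}\,e_B\right)=0
\]
for all $u,u'\in\fa$ and $F\in\fa^\circ$. If $u'\in A$, then $\omega(u')$ is regular at a general point $F$ of $A$. The residue along $A$ shows that there $\xi=\omega(u')$ satisfies
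\begin{equation}\label{res}
\alpha_A(u)\,\xi e_A=\alpha_A(\xi u)\,e_A .
\end{equation}
Let $A\in\cA_0$. Take $u'=P_\cB(F-F_0)$, which lies in $A$, and let $F$ tend to $F_0$ within $A$. By \eqref{PB}, we obtain \eqref{res} for $\xi=\sum_{B\in\cB,\,B\ne A}(1-\kappa_B)h_B$. For this $\xi$ the form $\alpha_A\circ\xi$ equals $-2(\kappa_\cB-\kappa_A)\alpha_A$ if $A\in\cB$, and zero otherwise. Since $h_Ae_A=2e_A$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
By Proposition \ref{image}, $F_0$ is a limit of $\Phi(s+\eps v)$. Let $n'=k_0n$ be the nilpotent part of $e+F_0$, as in Lemma \ref{limit} (a), and put $h'=k_0h_s$. Then $h'e=2n'$. Along this curve $\omega=-2\,dk\,k^{-1}+(kh_s)\,d\eps/\eps$. Comparing residues with Proposition \ref{omega}, we see that $h'$ is a linear combination of the $h_A$, $A\in\cA_0$. By \eqref{eA}, $n'$ is the same combination of the $e_A$.

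Put $h''=\sum_\cB T_\cB/(1-\kappa_\cB)$, and let $n''=\frac12h''e$ be the element \eqref{nF} for $F_0$. By Lemma \ref{unit}, $[h'',n']=2n'$. Each $e_A$ with $A\in\cA_0$ commutes with $e+F_0$, hence with $k_0s$ and with $n'$. So $[n',n'']=0$, and $[h',n'']=2n''$ by Lemma \ref{degen} (a). Applying $\ad f$ to $[n',n'']=0$ and using \eqref{eA}, we get
\[
0=[h',n'']+[n',h'']=2n''-2n' .\qedhere
\]
\end{proof}

By Proposition \ref{image}, $n_F=0$ iff $F\in\fa^\circ$. All the claims announced in 2C are now proved, and with them parts (a)--(d) of Theorem \ref{main}.

\section{Examples and orbits of maximal dimension}\label{sec:ex}

\noindent{\bf7A.}
We check the examples in Table 1. In row 1, the lowest vectors of the two summands of $\g^{(1)}$ complete $e$ to a cyclic permutation matrix, and the grading has rank 1. In the other rows $e$ is distinguished in $\g^{(0)}$. So $Z$ is finite, and $\fa=U$ by Theorem \ref{main} (a).

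The examples with $\sigma=1$ are irreducible of semisimple type by \cite{EJK}. For rows 4, 5, 6, 10, 11 the group $W$ is $G_5$, $G_{16}$, $G_{10}$, $G_{26}$, $G_{32}$, and the row is determined by $W$ and $d$. For row 2$_j$ with $j$ even, $W$ is monomial and there are three singular lines \cite[\S3]{EJK}. Thus Theorem \ref{old} is a special case of Theorem \ref{main}.

In rows 3, 7, 8, 9, the $\sa$-module $\g^{(1)}$ is of dimension 7, 16, 128, 26. Its largest summands have highest weight $d=2,4,10,4$ and multiplicity $\dim U=2,2,2,3$. The grading of Section \ref{sec:red} has period $M=6,6,12,6$. In each case $\varphi(M)\dim U$ is the rank of $\g$, where $\varphi$ is Euler's function. The Lie algebra of the smallest torus containing $\exp\ca$ is $\theta$-stable and rational, so it has dimension at least $\varphi(M)\dim\ca$. It is therefore a Cartan subalgebra, the grading is stable, and $e_0=0$. The group $W$ is $G_4$, $G_5$, $G_{10}$, $G_{25}$, and again $d$ determines the row.

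In row 2$_j$ with $j$ odd, $U$ is spanned by an operator $F_1$ acting within the larger Jordan block and an operator $F_2$ linking the two blocks. Up to rescaling the basis, $e+F_2$ is a cyclic permutation matrix, so $e_0=0$, and $W$ is monomial. The nilpotent part of $e+F_1$ is the smaller Jordan block, whose characteristic has eigenvalue $-j$ on $F_2$. So $d_A=j\ne d$ occurs, and the block is 2$_j$. This completes the proof of Theorem \ref{main}.

\medskip\noindent{\bf7B.}
Let now $\sigma=1$, and let $G$ be the adjoint group of $\g$.

\begin{Proposition}\label{dim}
For $F\in\Ss(e)$ we have $\dim G(e+F)=m\,(\dim\g_0+\dim\g_1-\dim\z^F)$. In particular, $G(e+F)$ has maximal dimension iff $ZF$ does.
\end{Proposition}
\begin{proof}
The depth $d$ is even by \cite{EKV}. Reduce the grading by $\ad h$ modulo $d+2=2m$. Then $x=e+F$ has degree 2, and $\ad x$ is invertible on $[x,\g]$. So the dimension of a component of $[x,\g]$ depends only on the parity of its degree. In degree 0 it is $\dim\g_0-\dim\z^F$. The component of $\g$ of degree $-1$ is $\g_{-1}$, on which $\ad x=\ad e$ is injective. So in odd degrees the dimension is $\dim\g_1$.
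\end{proof}

\begin{Remark}
Proposition \ref{dim} decides the conjecture at the end of \cite[\S5]{EJK}. Its part (i) holds when the rank of $e$ equals $\dim U$, since $\z$ then acts trivially on $U$. Its part (ii) holds as well. Indeed, the non-trivial groups $Z^\circ|U$ listed there are sums of isotropy representations of symmetric spaces and of the 7-dimensional representation of G$_2$. For these, a point of a Cartan subspace has an orbit of maximal dimension iff it lies on no mirror of the Weyl group.

The remaining case of part (i), that of the Jordan algebras $J_n(BD)$, fails as a statement about $\Ss(e)$. For $e$ with partition $[3,1^{(q)}]$, $q\ge2$, the element $e+f$ is semisimple and $f$ is fixed by $Z$, whereas a general orbit has dimension $q-1$.

The point $f$ is missing from the description of $\Ss(e)$ in the last theorem of \cite[\S5]{EJK}. The rank condition on the multiplication operator $L_F$ in that theorem also needs correction. For $e=[3,3]$ in $\sla(6)$, where $U=\gl(2)$, it rejects $F=1$ and accepts $F=\operatorname{diag}(1,0)$, although only the first gives a semisimple cyclic element. Theorems \ref{main} (d) and \ref{crit} replace these conditions.
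\end{Remark}

\end{document}
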